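\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vars}{\mathcal S}
\newcommand{\ind}{\mathbb I}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\begin{document}
\title{A short proof of the symmetry property for $q$-weighted Robinson-Schensted and related insertion algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{pei14} Pei proved that inverting the input permutation of the $q$-weighted Robinson-Schensted algorithm of \cite{op13} exchanges the two output tableaux and preserves their weight. We give a short proof by induction which needs neither growth diagrams nor growth graphs. The recursion that defines the weights is applied once to each tableau, and the resulting formula is visibly symmetric. The same argument covers the $q$-row insertion of Borodin and Petrov and the $(q,t)$-insertion of Aigner and Frieden.
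\end{abstract}

\section{Introduction}
In \cite{op13} O'Connell and Pei deformed the Robinson-Schensted (RS) algorithm so that a permutation $\sigma$ produces many pairs $(P,Q)$ of standard tableaux, each with a weight $\phi_\sigma(P,Q)$ depending on a parameter $q$. The main theorem of \cite{pei14} is the identity $\phi_{\sigma^{-1}}(Q,P)=\phi_\sigma(P,Q)$. This paper derives it directly from the definition of the weights.

For the classical algorithm \cite{schensted} the symmetry was proved by Sch\"utzenberger \cite{schutz}. Other proofs use Knuth's inversion digraph \cite{knuth}, Viennot's shadow lines \cite{viennot} or Fomin's growth diagrams \cite{fomin}. Removing the largest entry of a tableau is an old method of induction in this subject, see \cite{schensted,schutz} and especially van Leeuwen's account \cite{vl}. We borrow that method, and claim no novelty in the classical case.

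For weighted insertion algorithms, the proofs we know of all follow Fomin. Pei \cite{pei14} builds a branching ``growth graph'', writes down a five-case rule for it, and matches that rule with the insertion at each box of the permutation matrix. Aigner and Frieden \cite[\S4.6]{af} use probabilistic growth diagrams for a $(q,t)$-insertion which specialises to that of \cite{op13}. These two proofs are the closest to ours. Growth diagrams are also used for matrix input in \cite{pei17}. The $q$-Burge correspondence of Karp and Thomas \cite{kt} is symmetric for geometric reasons, but it is a different correspondence: it has no local growth rules, even on permutations.

Growth diagrams have a specific job in the weighted setting. The classical output for $\sigma$ can be assembled from the outputs obtained after deleting the last letter, the largest letter, or both. When outputs are random, this calls for a joint distribution of the three. A growth diagram supplies one, by coupling the outputs for all corner submatrices of the permutation matrix.

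Our observation is that no coupling has to be constructed. We remove the last letter, \emph{use the induction hypothesis to exchange the two tableaux}, and remove the last letter again. This gives the symmetric formula \eqref{eq:main} in three lines. So there is no array of partitions, no expansion of $\phi_\sigma$ over such arrays, and no equivalence of two algorithms to check. The only fact shared with the growth diagram proofs is the elementary identity \eqref{eq:v}, which we prove from the definition.

Sections \ref{s:classical}--\ref{s:word} contain the notation and the definition of the algorithm. The theorem and its whole proof are in Section \ref{s:sym}. Section \ref{s:other} treats other insertion rules.

\section{Tableaux and the classical algorithm}\label{s:classical}
Partitions are padded with zeros, and $\ve_j$ is the $j$th unit vector. We write $\lambda\lessdot\mu$ if $\lambda$ and $\mu$ are partitions with $\mu=\lambda+\ve_j$ for some $j$. Tableaux have weakly increasing rows and strictly increasing columns, and $\sh P$ is the shape of $P$. A tableau with entries at most $\ell$ is determined by the shapes $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^\ell$, where $\lambda^i$ is occupied by the entries at most $i$.

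For a finite set $A$ of positive integers, let $\vars(A)$ be the set of tableaux whose entries are the elements of $A$, each used once. If $P\in\vars(A)$ is nonempty, $P^-$ denotes $P$ with its largest entry removed.

To insert a letter $k\le\ell$, one chooses a row $j_i$ at each \emph{level} $i=k,\dots,\ell$ and replaces $\lambda^i$ by $\lambda^i+\ve_{j_i}$. The shapes below level $k$ are kept. Classical column insertion starts from $j_{k-1}=k$ and takes for $j_i$ the largest $j\le j_{i-1}$ such that $j=1$ or $\lambda^{i-1}_{j-1}>\lambda^i_j$. It is the case $q=0$ of the rule that follows.

\section{The $q$-weighted Robinson-Schensted algorithm}\label{s:qrs}
We recall the definition from \cite{op13,pei14}. Let $q$ be an indeterminate or a complex number which is not a root of unity, with $q^0=1$. At level $i$ write $\alpha=\lambda^{i-1}$ and $\beta=\lambda^i$ for the shapes before insertion. Put $f_0(1)=f_1(1)=1$ and
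\[
f_0(j)=1-q^{\alpha_{j-1}-\beta_j},\qquad
f_1(j)=\frac{1-q^{\alpha_{j-1}-\beta_j}}{1-q^{\alpha_{j-1}-\alpha_j}}\qquad(j>1).
\]
At level $k$, each row $j\le k$ is chosen with weight
\begin{equation}\label{eq:first}
f_0(j)\prod_{j<p\le k}(1-f_0(p)).
\end{equation}
At a level $i>k$, given $r=j_{i-1}$, row $j$ is chosen with weight
\begin{equation}\label{eq:later}
\begin{cases}
f_1(r),&j=r,\\
(1-f_1(r))\,f_0(j)\prod_{j<p<r}(1-f_0(p)),&j<r,\\
0,&j>r.
\end{cases}
\end{equation}
Choices of weight zero are discarded as they occur. Each surviving sequence of choices turns the input $R$ into a tableau $P$ with one extra entry $k$, and $I_k(R,P)$ is the product of its weights. For all other $P$ we have $I_k(R,P)=0$.

Since $f_1(r)=1$ when $\alpha_r=\beta_r$, the rule has the following property:
\begin{equation}\label{eq:stay}
\text{if $i>k$ and $\alpha_r=\beta_r$, then $j_i=r$ is the only choice, with weight $1$.}
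\end{equation}
In particular, increasing $\ell$ does not change $I_k(R,P)$.

\section{Permutation input for the $q$-weighted algorithm}\label{s:word}
The letters $\sigma(1),\sigma(2),\dots$ are inserted in turn, starting from the empty tableau. Weights are multiplied along the way, and $Q$ has the entry $m$ in the box created at time $m$. For the induction we allow gaps among the times and among the letters.

So let $\sigma:A\to B$ be a bijection between finite sets of positive integers, and let $P\in\vars(B)$ and $Q\in\vars(A)$. Put $\phi_\emptyset(\emptyset,\emptyset)=1$. If $A$ is nonempty, let $m=\max A$, let $\pi$ be the restriction of $\sigma$ to $A\setminus\{m\}$, and put
\begin{equation}\label{eq:def}
\phi_\sigma(P,Q)=\ind_{\sh P=\sh Q}\sum_{R\in\vars(B\setminus\{\sigma(m)\})}\phi_\pi(R,Q^-)\,I_{\sigma(m)}(R,P),
\end{equation}
where $\ind$ is the indicator function. For $A=\{1,\dots,m\}$ this is the recursion that defines the weights of the word $\sigma(1)\cdots\sigma(m)$ in \cite{op13,pei14}.

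\section{The symmetry property for the $q$-weighted algorithm}\label{s:sym}
\begin{thm}[Pei \cite{pei14}]\label{thm:main}
Let $\sigma:A\to B$ be a bijection as above, for instance a permutation. Then for all $P\in\vars(B)$ and $Q\in\vars(A)$,
\[
\phi_{\sigma^{-1}}(Q,P)=\phi_\sigma(P,Q).
\]
\end{thm}

We first split off the top level of an insertion.

\begin{lem}\label{lem:top}
There are functions $u$ and $v$ of partitions, with
\begin{equation}\label{eq:v}
v(\lambda,\mu,\mu',\nu)=v(\lambda,\mu',\mu,\nu),
\end{equation}
such that for all $B$, $k\in B$, $R\in\vars(B\setminus\{k\})$ and $P\in\vars(B)$,
\[
I_k(R,P)=
\begin{cases}
\ind_{R=P^-}\;u(\sh P^-,\sh P),&k=\max B,\\
I_k(R^-,P^-)\;v(\sh R^-,\sh R,\sh P^-,\sh P),&k<\max B.
\end{cases}
\]
\end{lem}
\begin{proof}
Take $\ell=\max B$. If $k=\ell$, the entries of $R$ do not move, and the only level has $\alpha=\beta=\sh R$. As $\alpha_k=0$, every row in which a box can be added has $j\le k$, and \eqref{eq:first} telescopes to $f_0(j)q^{\alpha_j}$. This does not involve $k$; call it $u(\alpha,\alpha+\ve_j)$.

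If $k<\ell$, the levels below $\ell$ contribute $I_k(R^-,P^-)$. Level $\ell$ contributes the stated factor if we define $v(\lambda,\mu,\mu',\nu)$ to be the weight \eqref{eq:later} for $(\alpha,\beta)=(\lambda,\mu)$ when
\[
\lambda\lessdot\mu,\qquad\lambda\lessdot\mu'=\lambda+\ve_r,\qquad\nu=\mu+\ve_j,
\]
and to be $0$ otherwise. In \eqref{eq:v} there is nothing to prove unless $\mu$ and $\mu'$ each add one box to $\lambda$, in different rows. Then both sides equal $\ind_{\nu=\mu+\mu'-\lambda}$ by \eqref{eq:stay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|A|$, the empty case being trivial. We may assume $\sh P=\sh Q=\nu$, since otherwise both sides vanish. Put
\[
m=\max A,\qquad n=\max B,\qquad k=\sigma(m),\qquad h=\sigma^{-1}(n),
\]
and let $\pi$ be $\sigma$ with the pair $m\mapsto k$ deleted.

If $k=n$, then \eqref{eq:def} and Lemma \ref{lem:top} give
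\begin{align*}
\phi_\sigma(P,Q)&=\phi_\pi(P^-,Q^-)\,u(\sh P^-,\nu),\\
\phi_{\sigma^{-1}}(Q,P)&=\phi_{\pi^{-1}}(Q^-,P^-)\,u(\sh Q^-,\nu).
\end{align*}
The first factors are equal by induction and vanish unless $\sh P^-=\sh Q^-$, so the products are equal.

If $k<n$, let $\tau$ be $\sigma$ with both $m\mapsto k$ and $h\mapsto n$ deleted. Then
\begin{align}
\phi_\sigma(P,Q)
&=\sum_R\phi_{\pi^{-1}}(Q^-,R)\,I_k(R,P)\notag\\
&=\sum_{R:\,\sh R=\sh Q^-}\ \sum_T\phi_{\tau^{-1}}(T,R^-)\,I_h(T,Q^-)\,I_k(R,P)\notag\\
&=\sum_{S,T}\phi_\tau(S,T)\,I_k(S,P^-)\,I_h(T,Q^-)\,v(\sh S,\sh Q^-,\sh P^-,\nu),\label{eq:main}
\end{align}
where $R\in\vars(B\setminus\{k\})$, $S\in\vars(B\setminus\{k,n\})$ and $T\in\vars(A\setminus\{h,m\})$. The first line is \eqref{eq:def} together with the induction hypothesis for $\pi$. The second is \eqref{eq:def} for $\pi^{-1}$, whose last pair is $n\mapsto h$. The third uses Lemma \ref{lem:top}, the induction hypothesis for $\tau$, and the substitution $S=R^-$. This substitution is a bijection from the $R$ of shape $\sh Q^-$ to the $S$ with $\sh S\lessdot\sh Q^-$, and $v$ vanishes for all other $S$.

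Applied to $(\sigma^{-1},Q,P)$, formula \eqref{eq:main} reads
\[
\phi_{\sigma^{-1}}(Q,P)=\sum_{S,T}\phi_{\tau^{-1}}(T,S)\,I_h(T,Q^-)\,I_k(S,P^-)\,v(\sh T,\sh P^-,\sh Q^-,\nu).
\]
By induction $\phi_{\tau^{-1}}(T,S)=\phi_\tau(S,T)$, and this vanishes unless $\sh S=\sh T$. By \eqref{eq:v}, the two sums therefore agree term by term.
\end{proof}

For example, take $\sigma=1423$, whose growth graph is drawn in \cite{pei14}. Separating rows by a slash, let $P=12/34$ and $Q=13/24$. Here $k=3$, $h=2$, and $\tau$ maps $1\mapsto1$ and $3\mapsto2$. Only the one-row tableaux $S=12$ and $T=13$ contribute to \eqref{eq:main}, which gives
\[
\phi_{1423}(P,Q)=q\cdot(1-q^2)\cdot(1-q)\cdot\frac{1-q}{1-q^2}=q(1-q)^2.
\]
The formula for $\phi_{1342}(Q,P)$ is the same, with the two middle factors exchanged.

\section{Other insertion algorithms}\label{s:other}
The proof of Theorem \ref{thm:main} used nothing about $I_k$ except Lemma \ref{lem:top}. Consider any weighted rule which produces tableaux by choosing rows level by level, as in Section \ref{s:classical}, and define $\phi$ from it by \eqref{eq:def}. We recover, in substance, Pei's criterion for branching insertion algorithms \cite[Section 7]{pei14}.

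\begin{prop}\label{p:general}
The conclusion of Theorem \ref{thm:main} holds for every such rule with the following properties:
\begin{enumerate}
\item[(i)] at level $k$, if $\alpha=\beta$, the weight of row $j$ depends only on $\alpha$ and $j$;
\item[(ii)] at levels $i>k$, the weight of row $j$ depends only on $\alpha$, $\beta$, $r$ and $j$;
\item[(iii)] property \eqref{eq:stay} holds.
\end{enumerate}
\end{prop}
\begin{proof}
As in the proof of Lemma \ref{lem:top}, (i) defines $u$, (ii) defines $v$, and (iii) gives both the independence of $\ell$ and \eqref{eq:v}. The induction is unchanged.
\end{proof}

One example is the $q$-row insertion of Borodin and Petrov \cite{bp}, in the form given in \cite[Section 7]{pei14}. It takes $j_k=1$ with weight $1$. At each later level it chooses row $r+1$ with weight $g$ and row $r$ with weight $1-g$, where
\[
g=\frac{1-q^{\beta_r-\alpha_r}}{1-q^{\alpha_{r-1}-\alpha_r}}
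\]
and the denominator is omitted for $r=1$. Since $g=0$ when $\alpha_r=\beta_r$, Proposition \ref{p:general} applies.

The $(q,t)$-insertion of Aigner and Frieden \cite{af} satisfies Lemma \ref{lem:top} directly. A new largest letter is placed with a weight depending only on the shapes, which is $u$. An existing largest entry stays where it is unless a smaller entry takes its box, so $v(\lambda,\mu,\mu',\nu)=\ind_{\nu=\mu+\mu'-\lambda}$ for distinct $\mu,\mu'\gtrdot\lambda$. If its box is taken, it moves with a weight depending only on the shapes, which is $v(\lambda,\mu,\mu,\nu)$. The symmetry of that algorithm thus follows from the same induction.

\end{document}
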